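\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The tree property after iterated L\'evy collapse]{The tree property at successors of singular cardinals after iterated L\'evy collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Golshani--Hayut theorem that $\GCH$ is consistent with the tree property on any countable initial segment of the successors of singular cardinals. The forcing is the ordinary iterated L\'evy collapse of supercompact cardinals, and a longer iteration handles all successors of singular cardinals at once.
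\end{abstract}
\maketitle

\section{Introduction}

For a regular cardinal $\lambda$, a \emph{$\lambda$-tree} is a tree $T$ of height $\lambda$ whose levels $T_\alpha$ all have size less than $\lambda$. If $x\in T_\beta$ and $\alpha\le\beta$, then $x\res\alpha$ is the unique $y\in T_\alpha$ with $y\le_T x$. A \emph{branch} is a chain that meets every level.

\begin{definition}
The cardinal $\lambda$ has the tree property if every $\lambda$-tree has a branch.
\end{definition}

Magidor and Shelah \cite{MS} proved that $\nu^+$ has the tree property when $\nu$ is a singular limit of strongly compact cardinals, and they built the first model in which $\aleph_{\omega+1}$ has it. Sinapova \cite{Sinapova} and Neeman \cite{Neeman} obtained such models from infinitely many supercompact cardinals. Golshani and Hayut \cite{GH} then treated countably many successors of singular cardinals together. They derived the conclusion of the next theorem from the stronger assumption that there are $\kappa^+$ supercompact cardinals for some supercompact $\kappa$.

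\begin{theorem}\label{thm:main}
Let $\vartheta$ be a countable ordinal, and suppose that there is an increasing sequence of supercompact cardinals of length $\omega\cdot\vartheta$. Then there is a model of $\ZFC+\GCH$ in which $\aleph_{\omega\cdot\alpha+1}$ has the tree property whenever $0<\alpha<\vartheta$.
\end{theorem}

The proof in \cite{GH} rests on a theorem of Neeman, which gives the tree property at $\nu^+$ after a suitable cardinal, depending on $\nu$, is collapsed to $\omega$. That cardinal is made constant on a stationary set, and a countable closed set is built that contains a prescribed ladder at each of its limit points. Projections of Easton collapses and a branch preservation theorem then carry the tree property into a single model. Adkisson's recent extension to the super tree property \cite{Adkisson} has the same structure.

Our proof needs neither Neeman's theorem nor the steps that follow it, and it does not use indestructibility. We collapse the supercompact cardinals one after another, and find each branch by applying one diagonalization lemma twice. Since no parameter has to be chosen, the length of the iteration is irrelevant. The same proof therefore answers the question at the end of \cite{GH}.

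\begin{theorem}\label{thm:all}
If there is an inaccessible limit of supercompact cardinals, then there is a model of $\ZFC+\GCH$ in which the successor of every singular cardinal has the tree property.
\end{theorem}

The forcing and the lifting argument of Lemma~\ref{lem:lift} go back to Magidor \cite{Magidor}. The plan of first narrowing the tree and then finding a branch comes from \cite[Theorem 3.1]{MS}, and our splitting of conditions descends from Silver's branch lemma and the preservation theorem in \cite{MS}. That generic embeddings added by closed forcing suffice for the second step is known from work on narrow systems \cite{MS,Sinapova,Neeman,LH}; Lambie-Hanson \cite{LH} arranged that step at all regular cardinals simultaneously. The new point is that they suffice for the first step too. For related results on special trees under Rado's Conjecture, see \cite{TT}.

Section 2 proves a criterion for the tree property at one cardinal and shows how a L\'evy collapse supplies its hypothesis. Section 3 defines the iteration and proves both theorems.

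\section{Some lemmas on generic measures}

A forcing is \emph{$\tau$-closed} if every decreasing sequence of length less than $\tau$ has a lower bound, and \emph{$\tau$-directed closed} if every directed set of size less than $\tau$ has one.

\begin{definition}
Let $\tau<\lambda$ be regular and uncountable. A $\tau$-closed generic measure on $\lambda$ is a pair $(\RR,\dot U)$, where $\RR$ is $\tau$-closed and forces the following:
\begin{enumerate}
\item $\dot U$ is an ultrafilter of the algebra $\mathcal P(\lambda)^V$ and contains no bounded set;
\item if $\rho<\tau$, $\langle X_i\mid i<\rho\rangle\in V$ and $\bigcup_{i<\rho}X_i\in\dot U$, then some $X_i$ is in $\dot U$.
\end{enumerate}
\end{definition}

For the next two lemmas, fix a singular cardinal $\nu$ with $\GCH$ below $\nu$, a $\lambda$-tree $T$ where $\lambda=\nu^+$, and a $\tau$-closed generic measure $(\RR,\dot U)$ on $\lambda$. We work in the ground model. A \emph{selector} is a function $f\in\prod_{\beta<\lambda}T_\beta$. For $A\subseteq T_\alpha$ put
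\[
X(f,A)=\{\beta\in[\alpha,\lambda)\mid f(\beta)\res\alpha\in A\}.
\]
In the forcing language, ``$f$ \emph{passes through} $A$'' means $X(f,A)\in\dot U$, and ``$f$ \emph{avoids} $A$'' is its negation. Any two sets in an ultrafilter meet, so we have:
\begin{itemize}
\item[$(*)$] If $\alpha\le\beta$ and some condition forces $f$ to pass through both $A\subseteq T_\alpha$ and $B\subseteq T_\beta$, then $a\le_T b$ for some $a\in A$ and $b\in B$.
\end{itemize}

A \emph{width} is a cardinal $\sigma$ that is either infinite or equal to $1$; in the latter case $\sigma^+=2$. A condition $r$ \emph{confines $f$ to width $\sigma$} if for every $\alpha<\lambda$ there is $A\subseteq T_\alpha$ with $|A|\le\sigma$ such that $r$ forces $f$ to pass through $A$. By $(*)$, if some selector is confined to width $1$, then $T$ has a branch.

\begin{lemma}\label{lem:split}
Suppose that $r$ does not confine $f$ to width $\sigma$. Then there are $\xi<\lambda$ and a set $E$ of at most $\sigma^+$ extensions of $r$ with the following property: whenever $\xi\le\alpha<\lambda$, $C\subseteq T_\alpha$ and $|C|\le\sigma$, some member of $E$ forces $f$ to avoid $C$.
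\end{lemma}

\begin{proof}
Let $\xi$ be a level at which confinement fails. It is enough to consider $C\subseteq T_\xi$, because $X(f,C)\subseteq X(f,\{x\res\xi\mid x\in C\})$. Call $A\subseteq T_\xi$ \emph{possible} if some $s_A\le r$ forces $f$ to pass through $A$. Take a maximal family $\mathcal A$ of pairwise disjoint possible sets, each of size at most $\sigma$.

If $|\mathcal A|>\sigma$, choose $\sigma^+$ of its members and let $E$ consist of the corresponding conditions $s_A$. Any $C$ of size at most $\sigma$ is disjoint from one of the chosen sets $A$, and $s_A$ forces $f$ to avoid $C$.

Otherwise $B=\bigcup\mathcal A$ has size at most $\sigma\cdot\sigma=\sigma$. By the choice of $\xi$, some $s\le r$ forces $f$ to avoid $B$. If $|C|\le\sigma$, then $C\setminus B$ is not possible, by maximality, so $s$ forces $f$ to avoid $C$. Thus $E=\{s\}$ works.
\end{proof}

\begin{lemma}\label{lem:diag}
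Let $\mu\le\nu$ be an infinite cardinal with $\rho=\cf\mu<\tau$. For $i<\rho$, let $f_i$ be a selector and $\sigma_i<\mu$ a width. Suppose that for every $\alpha<\lambda$ there are sets $C_i\subseteq T_\alpha$ with $|C_i|\le\sigma_i$ and
\[
\bigcup_{i<\rho}X(f_i,C_i)=[\alpha,\lambda).
\]
Then for some $i<\rho$, some condition confines $f_i$ to width $\sigma_i$.
\end{lemma}

\begin{proof}
Suppose not. For $r\in\RR$ and $i<\rho$, let $\xi(r,i)$ and $E(r,i)$ be given by Lemma~\ref{lem:split} for $r,f_i,\sigma_i$. We have $|E(r,i)|\le\mu$, and $\mu^{<\rho}=\mu$ by $\GCH$ below $\nu$. Closing off in $\rho$ steps, we obtain a nonempty $N\subseteq\RR$ of size at most $\mu$ such that
\begin{itemize}
\item $E(r,i)\subseteq N$ for all $r\in N$ and $i<\rho$;
\item every decreasing sequence in $N$ of length less than $\rho$ has a lower bound in $N$.
\end{itemize}
Since $\mu<\lambda$, there is $\alpha<\lambda$ above $\xi(r,i)$ for all $r\in N$ and $i<\rho$. Take the sets $C_i\subseteq T_\alpha$ provided by the hypothesis.

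Construct a decreasing sequence $\langle r_i\mid i<\rho\rangle$ in $N$ as follows. At step $i$, let $r\in N$ be a lower bound of the earlier terms, and choose $r_i\in E(r,i)$ forcing $f_i$ to avoid $C_i$. As $\rho<\tau$, the whole sequence has a lower bound in $\RR$. This condition forces that no $X(f_i,C_i)$ is in $\dot U$, although their union is, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\nu$ be singular, with $\GCH$ below $\nu$. If there is a $\tau$-closed generic measure on $\nu^+$ for unboundedly many regular $\tau<\nu$, then $\nu^+$ has the tree property.
\end{theorem}

\begin{proof}
Let $\lambda=\nu^+$ and let $T$ be a $\lambda$-tree. Fix a selector $f$ and an increasing sequence $\langle\sigma_i\mid i<\cf\nu\rangle$ of infinite regular cardinals cofinal in $\nu$. Every level of $T$ is a union of sets $C_i$ with $|C_i|\le\sigma_i$. So Lemma~\ref{lem:diag} applies with $\mu=\nu$, all $f_i$ equal to $f$, and a generic measure with $\tau>\cf\nu$. It shows that $f$ is confined to some infinite regular width $\sigma<\nu$, say by the sets $B_\alpha\subseteq T_\alpha$.

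These sets are nonempty, so we may write $B_\alpha=\{b_\eta(\alpha)\mid\eta<\sigma\}$, with repetitions allowed. Each $b_\eta$ is a selector. By $(*)$, whenever $\alpha\le\beta<\lambda$ there are $\eta,\zeta<\sigma$ with $b_\zeta(\alpha)\le_T b_\eta(\beta)$. In other words, for every $\alpha<\lambda$,
\[
\bigcup_{\eta,\zeta<\sigma}X\bigl(b_\eta,\{b_\zeta(\alpha)\}\bigr)=[\alpha,\lambda).
\]
This equation does not mention the first generic measure. Take a second one, with $\tau>\sigma$, and apply Lemma~\ref{lem:diag} with $\mu=\sigma$ and all widths equal to $1$, listing the pairs $(\eta,\zeta)$ in order type $\sigma$. Some $b_\eta$ is confined to width $1$, so $T$ has a branch.
\end{proof}

It remains to produce generic measures. We write $\Col(\tau,{<}\delta)$ for the product of the posets $\Col(\tau,\gamma)$, $\tau\le\gamma<\delta$, with supports of size less than $\tau$. We use two textbook facts, both found in \cite{Cummings}.
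\begin{itemize}
\item \emph{Lifting.} If $j\colon V\to M$ is elementary, $G$ is $\PP$-generic over $V$, and $G'\supseteq j[G]$ is $j(\PP)$-generic over $M$, then $j$ extends to an elementary embedding of $V[G]$ into $M[G']$.
\item \emph{Absorption} \cite[Section 14]{Cummings}. If $\tau$ is regular, $\theta^{<\tau}=\theta\ge\tau$, and $\QQ$ is separative, $\tau$-closed and of size at most $\theta$, then $\QQ\times\Col(\tau,\theta)$ is forcing equivalent to $\Col(\tau,\theta)$.
\end{itemize}

\begin{lemma}\label{lem:lift}
Let $\tau$ be regular and uncountable, and let $\delta>\tau$ be supercompact. Let $W=V[g][H]$, where $g$ is $\Col(\tau,{<}\delta)$-generic and $H$ is generic for a separative $\delta$-directed closed forcing $\QQ$ of $V[g]$. Then in $W$ every regular $\lambda\ge\delta$ carries a $\tau$-closed generic measure.
\end{lemma}

\begin{proof}
Choose $\theta=\theta^{<\tau}\ge\lambda$ so large that the conditions of $\QQ$ may be taken to be ordinals below $\theta$. Let $j\colon V\to M$ have critical point $\delta$, with $j(\delta)>\theta$ and ${}^\theta M\subseteq M$. Then $j(\Col(\tau,{<}\delta))=\Col(\tau,{<}\delta)\times\DD$, where $\DD$ is $\tau$-closed and has $\Col(\tau,\theta)$ as a factor. Since $W$ has no new sequences of ordinals of length less than $\tau$, the poset $\DD$ is still $\tau$-closed in $W$.

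Let $K$ be $\DD$-generic over $W$. The poset $\QQ$ has a name of hereditary size at most $\theta$, so it lies in $M[g]$. By absorption in $M[g]$, the model $M'=M[g][H][K]$ is a $\DD$-generic extension of $M[g]$. As $j[g]=g$, we can lift $j$ to $j\colon V[g]\to M'$.

Both $H$ and $j\res\theta$ belong to $M'$. Hence in $M'$ the set $j[H]$ is a directed subset of $j(\QQ)$ of size less than $j(\delta)$, and it has a lower bound $q$. Every sequence of ordinals of length less than $\tau$ in $W[K]$ lies in $V$, and hence in $M$. It follows that $j(\QQ)$ is $\tau$-closed in $W[K]$ as well as in $M'$. Forcing with it below $q$ lifts $j$ to an embedding with domain $W$.

Let $\RR\in W$ be the two-step iteration just described: $\DD$, followed by $j(\QQ)$ below $q$. It is $\tau$-closed. The ordinal $\gamma=\sup j[\lambda]$ is less than $j(\lambda)$, since in $M$ the latter is regular and $j[\lambda]$ has size $\lambda<j(\lambda)$. Let $\dot U$ name
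\[
\{X\in\mathcal P(\lambda)^W\mid\gamma\in j(X)\}.
\]
This is an ultrafilter with no bounded member. It satisfies clause (2) of the definition because the critical point of $j$ is above $\tau$.
\end{proof}

\section{Obtaining the tree property at many successors of singulars}

Let $\ell$ be a nonzero limit ordinal and let $\langle\delta_i\mid i<\ell\rangle$ be an increasing sequence of supercompact cardinals. Replacing each $\delta_i$ by $\delta_{i+1}$, we may assume that $\sup_{k<i}\delta_k<\delta_i$ for all $i$. Let $\langle\PP_i\mid i\le\ell\rangle$ be the full support iteration that forces at stage $i$ with
\[
\Col(\aleph_{i+1},{<}\delta_i),
\]
where both $\aleph_{i+1}$ and the poset are computed in the extension by $\PP_i$. Let $G$ be $\PP_\ell$-generic, with restrictions $G_i$.

By induction $|\PP_i|<\delta_i$. Forcing of size less than a supercompact cardinal preserves its supercompactness (L\'evy--Solovay; see \cite{Jech}), so $\delta_i$ is supercompact in $V[G_i]$. As $i<\delta_i$, it lies above $\aleph_{i+1}$ there, and it becomes $\aleph_{i+2}$ in $V[G_{i+1}]$.

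\begin{lemma}\label{lem:model}
In $V[G]$, we have $\delta_i=\aleph_{i+2}$ for all $i<\ell$, $\GCH$ holds below $\aleph_\ell$, and $\nu^+$ has the tree property for every singular $\nu<\aleph_\ell$.
\end{lemma}

\begin{proof}
Work in $V[G_i]$. All the remaining iterands are separative and $\aleph_{i+1}$-directed closed. The supports are full, so the tail of the iteration from stage $i$ on has both properties, with lower bounds given by coordinatewise unions. Thus $V[G_i]$ and $V[G]$ have the same $\aleph_i$-sequences of ordinals and the same cardinals up to and including $\aleph_{i+1}$. Applied at $i+1$, this gives $\delta_i=\aleph_{i+2}$ in $V[G]$. The power set of $\aleph_i$ lies in $V[G_i]$, where its size is less than $\delta_i$, so $2^{\aleph_i}=\aleph_{i+1}$ in $V[G]$.

Now let $\nu=\aleph_\gamma$ be singular in $V[G]$, with $\gamma<\ell$. For any $i<\gamma$, apply Lemma~\ref{lem:lift} over $V[G_i]$, with $\tau=\aleph_{i+1}$, $\delta=\delta_i$, and $\QQ$ the tail from stage $i+1$ on. It gives an $\aleph_{i+1}$-closed generic measure on $\nu^+$ in $V[G]$. By Theorem~\ref{thm:criterion}, $\nu^+$ has the tree property.
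\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\vartheta>0$. Take $\ell=\omega\cdot\vartheta$ and let $\Omega=\aleph_\ell^{V[G]}$. For $0<\alpha<\vartheta$, the cardinal $\aleph_{\omega\cdot\alpha}$ of $V[G]$ is singular and below $\Omega$. So Lemma~\ref{lem:model} gives everything required except $\GCH$ from $\Omega$ on.

Since $2^{<\Omega}=\Omega$ in $V[G]$, a single set $A\subseteq\Omega$ codes all bounded subsets of $\Omega$. The models $L[A]$ and $V[G]$ then have the same $H_\chi$ for every cardinal $\chi<\Omega$. Hence they agree about cardinals, $\GCH$ and the tree property below $\Omega$. Finally, because $A\subseteq\Omega$, the usual condensation argument shows that $L[A]$ satisfies $2^\chi=\chi^+$ for all its cardinals $\chi\ge\Omega$ (see \cite[Chapter 13]{Jech}). So $L[A]$ is the desired model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
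Let $\ell$ be an inaccessible limit of supercompact cardinals, and choose the $\delta_i$ below $\ell$. By Lemma~\ref{lem:model}, $\ell=\aleph_\ell$ is a strong limit cardinal in $V[G]$. It is also regular there: a shorter cofinal sequence would lie in some $V[G_i]$ with $i<\ell$, which is impossible because $|\PP_i|<\ell$. Hence the sets of rank less than $\ell$ in $V[G]$ form a model of $\ZFC$, and by Lemma~\ref{lem:model} it is as required.
\end{proof}

The results of \cite{Adkisson} suggest a further problem.

\begin{question}
In the model of Theorem~\ref{thm:all}, does the successor of every singular cardinal have the super tree property?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adkisson} W. Adkisson, \emph{Strong tree properties along many segments of successors of singulars}, arXiv:2608.07689 (2026).

\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

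\bibitem{GH} M. Golshani and Y. Hayut, \emph{The tree property on a countable segment of successors of singular cardinals}, Fund. Math. 240 (2018), 199--204.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{LH} C. Lambie-Hanson, \emph{Squares and narrow systems}, J. Symb. Log. 82 (2017), 834--859.

\bibitem{Magidor} M. Magidor, \emph{Reflecting stationary sets}, J. Symb. Log. 47 (1982), 755--771.

\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996), 385--404.

\bibitem{Neeman} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symb. Log. 79 (2014), 429--459.

\bibitem{Sinapova} D. Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symb. Log. 77 (2012), 279--290.

\bibitem{TT} S. Todor\v{c}evi\'c and V. Torres P\'erez, \emph{Conjectures of Rado and Chang and special Aronszajn trees}, Math. Log. Q. 58 (2012), 342--347.

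\end{thebibliography}

\end{document}
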